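# REGENERATIVE TREE GROWTH: ALMOST SURE SCALING LIMITS AND THE EXACT RATE OF GROMOV–HAUSDORFF CONVERGENCE

Claude

*Autonomous unpublished manuscript*

We prove the conjecture of Pitman and Winkel that the trees of the $(\alpha,\theta)$ growth process, scaled by $n^{-\alpha}$, converge almost surely to their continuum random tree, for all $0<\alpha<1$ and $\theta\ge0$. We also find the exact speed. The Gromov–Hausdorff distance to the limit obeys a law of the iterated logarithm, and after multiplication by $n^{\alpha/2}$ it converges in law to a functional of white noise on the limit tree. These results are instances of two theorems on general regenerative growth processes. An example shows that the known conditions for convergence in distribution of such processes do not imply almost sure convergence.

**1. Introduction.** Let $T_1,T_2,\ldots$ be random rooted trees such that $T_n$ has leaves labeled by $[n]=\{1,\ldots,n\}$, a root of degree one and no vertex of degree two. Suppose that deleting leaf $n+1$ from $T_{n+1}$, and suppressing any resulting vertex of degree two, gives $T_n$. For $n\ge2$, the branch point next to the root induces a partition of $[n]$, the *first split*.

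DEFINITION 1 ([11]). The sequence $(T_n)$ is a *regenerative tree growth process* if, given the first split of $T_n$, the subtrees above it, relabeled increasingly, are independent, and a subtree with $m$ leaves is distributed as $T_m$.

Our main example is binary.

DEFINITION 2 ([12]). Let $0<\alpha<1$ and $\theta\ge0$. In the $(\alpha,\theta)$*-tree growth process*, leaf $n+1$ is attached to a new branch point on an edge of $T_n$ chosen as follows. If there is only one edge, choose it. Otherwise give weight $\alpha$ to the root edge, weight $k-1+\theta$ to the subtree containing the least label and weight $m-\alpha$ to the other subtree, where $k$ and $m$ are their numbers of leaves. Choose one of the three in proportion to its weight. If a subtree is chosen, repeat the procedure inside it.

We write $cT_n$ for the $\mathbb R$-tree with edges of length $c$, equipped with the uniform probability measure on its leaves. Pitman and Winkel [12, Proposition 2 and Theorem 3] obtained a continuum random tree (CRT) $\mathcal T^{\alpha,\theta}$ in two steps. The subtree of $n^{-\alpha}T_n$ spanned by the root and the first $k$ leaves converges a.s. to a tree $\mathcal R_k$ as $n\to\infty$, and $\mathcal R_k\to\mathcal T^{\alpha,\theta}$ a.s. as $k\to\infty$. Their Conjecture 1 is that $n^{-\alpha}T_n$ itself converges a.s. to $\mathcal T^{\alpha,\theta}$.

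Convergence in distribution was later proved by Pitman, Rizzolo and Winkel [11], using criteria of Haas and Miermont [8]. Almost sure convergence is known for Rémy's algorithm $\alpha=\theta=1/2$ and Marchal's algorithm (Curien and Haas [6]). Sénizergues [14] proved it for the alpha-gamma model of [4], which contains Ford's case $\theta=1-\alpha$ [7].

We prove the conjecture for all parameters and determine the error. Let $d_{\rm GH}$ denote half the infimum of the distortions of correspondences. Our results hold whether or not the roots are required to correspond. Given a random $\mathbb R$-tree $\mathcal T$, let $(B(x,y),\,x,y\in\mathcal T)$ be the centered Gaussian field in which the covariance of $B(x,y)$ and $B(x',y')$ is the length of $[[x,y]]\cap[[x',y']]$. Thus $B(x,y)$ is the white noise of the path from $x$ to $y$. For the trees below it has a continuous version.

THEOREM 1. *Let $(T_n)$ be an $(\alpha,\theta)$-tree growth process, $0<\alpha<1$, $\theta\ge0$. Put $\mathcal T=\mathcal T^{\alpha,\theta}$ and $\delta_n=d_{\rm GH}(n^{-\alpha}T_n,\mathcal T)$.*

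(a) *Almost surely, $n^{-\alpha}T_n\to\mathcal T$ in the Gromov–Hausdorff–Prokhorov (GHP) topology.*

(b) *Almost surely,*
$$\limsup_{n\to\infty}\frac{n^{\alpha/2}\,\delta_n}{\sqrt{2\log\log n}}=\frac12\sqrt{\operatorname{diam}\mathcal T}.$$

(c) *In distribution, jointly with $\mathcal T$, and with convergence of all moments,*
$$n^{\alpha/2}\,\delta_n\longrightarrow\frac12\max_{x,y\in\mathcal T}|B(x,y)|.$$

For Rémy's algorithm, for example, the distance to the Brownian CRT is of exact order $n^{-1/4}$. The closest earlier results to (b) and (c) concern a single height. The height of leaf 1 is, up to an additive constant, the number of tables in a Chinese Restaurant Process. For that number, Bercu and Favaro [3] proved a central limit theorem and a law of the iterated logarithm, and Wang [15] proved a functional refinement. The field $B(\text{root},\cdot)$ is the Brownian motion indexed by a tree that arises as the limit of discrete snakes [10].

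Theorem 1 follows from more general results. For a partition $\pi=(\pi_1,\pi_2,\ldots)$ of $\mathbb N$, with blocks ordered by least elements, put $|\pi_i|_n=\#(\pi_i\cap[n])/n$ and $|\pi_i|=\lim_n|\pi_i|_n$. Let $\kappa$ be a measure on nontrivial partitions of $\mathbb N$ such that
$$\lambda_n:=\kappa(\pi\text{ splits }[n])\in(0,\infty),\qquad n\ge2,$$
and put $\lambda_0=\lambda_1=0$. There is a regenerative tree growth process *associated with* $\kappa$, whose first split of $[n]$ is the restriction to $[n]$ of a partition with law $\kappa(\,\cdot\mid\pi\text{ splits }[n])$. Every nondegenerate regenerative process arises in this way [11, Theorem 3]. We use the following conditions.

**(A)** The sequence $\lambda_n$ is regularly varying with index $\gamma>0$. For $\kappa$-a.e. $\pi$, the frequencies $|\pi_i|$ exist and sum to 1, and $|\pi_1|<1$.

**(D)** For some $q\ge1$,
$$\int\sup_n(1-|\pi_1|_n)\,\kappa(d\pi)<\infty\qquad\text{and}\qquad\int\sum_{i\ge2}\sup_n|\pi_i|_n^q\,\kappa(d\pi)<\infty .$$

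**(E)** For some $r\ge1$, $\kappa$ is invariant under all finite permutations that fix $1,\ldots,r$.

For binary trees, the two parts of the domination condition (D) reduce to the first.

THEOREM 2. *Assume* (A), *and assume* (D) *or* (E). *Then $\lambda_n^{-1}T_n$ converges almost surely in the GHP topology to a compact weighted $\mathbb R$-tree $\mathcal T$.*

Whenever the distributional limit theorems of [11] also apply, $\mathcal T$ is necessarily their self-similar fragmentation tree. Convergence in probability was proved, under further assumptions, for exchangeable models in [9] and for a class of restricted exchangeable models in [5]. The question of stronger modes of convergence in general was raised in [11].

THEOREM 3. *Assume* (A) *and* (E) *with $0<\gamma<1$, and suppose that $\lambda_n=n^\gamma+O(n^\beta)$ for some $\beta<\gamma/2$. Then parts* (b) *and* (c) *of Theorem 1 hold with $\gamma$ in place of $\alpha$, for the tree $\mathcal T$ of Theorem 2.*

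Some condition beyond those of [11] is needed in Theorem 2.

PROPOSITION 4. *There is a binary regenerative tree growth process satisfying* (A) *such that $\lambda_n^{-1}T_n$ converges in distribution in the GHP topology to a self-similar fragmentation tree, but does not converge almost surely.*

We do not claim that (D) is necessary. Our rates concern $d_{\rm GH}$, and we prove no rate for the mass measures.

Section 2 studies the path from the root to leaf 1. Section 3 glues copies of this path together and proves Theorem 2 and Proposition 4. The plan of combining convergence of each piece with a tightness estimate follows Sénizergues [14]. Summing high moments over generations is familiar from recursive constructions of CRTs [13], and the embedding in $\ell^1$ is that of Aldous [2]. Section 4 proves Theorem 3. There we show that graph distances in $T_n$ are close to Poisson counts along the paths of $\mathcal T$, and that asymptotically no correspondence does better than the natural one.

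The letters $C,c$ denote positive constants that may depend on $\kappa$ and on the order of the moment considered.

**2. The spine of a regenerative tree growth process.** We assume (A) throughout. Regular variation gives

$$\lambda_m/\lambda_n\le C(m/n)^{\gamma/2},\qquad 0\le m\le n,\ n\ge2.\tag{1}$$

2.1. *Poissonian construction.* Let $(\pi(t),t>0)$ be a Poisson point process with intensity $\kappa$. Mark each atom by a variable $Y_t$ that is uniform on $(\lambda_{m-1},\lambda_m]$, where $m=\min\pi_2(t)$. The points $(t,Y_t)$ form a Poisson process $\mathcal M$ of unit intensity on $(0,\infty)^2$, and $\pi(t)$ splits $[k]$ if and only if $Y_t\le\lambda_k$.

Start with the *current block* $[n]$. At each atom $t$, if the current block has $k$ elements, partition it by the increasing image of the restriction of $\pi(t)$ to $[k]$. The part containing 1 becomes the current block, and the other parts *leave*. Write $X_n(t)$ for the size of the current block, and
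$$A_n(t)=\#\{s\le t:Y_s\le\lambda_{X_n(s-)}\}$$
for the number of splits by time $t$. These splits will be the branch points on the *spine* from the root to leaf 1.

The construction is consistent in $n$. The parts that leave are therefore the traces on $[n]$ of the blocks $C_1,C_2,\ldots$ of a partition of $\{2,3,\ldots\}$, which we order by least elements. Let $\tau_i$ be the time at which $C_i$ leaves, and let $N_i(n)=\#(C_i\cap[n])$. Set $N_i(0)=0$ and $A_0=0$. Define
$$X(t)=\prod_{s\le t}|\pi_1(s)|,\qquad A(t)=\int_0^tX(s)^\gamma\,ds,\qquad L=A(\infty).$$
If $C_i$ comes from the $j$th block of $\pi(\tau_i)$, put $P_i=X(\tau_i-)\,|\pi_j(\tau_i)|$.

2.2. *A coupling under condition* (E).

LEMMA 5. *Under* (E), *$\int(1-|\pi_1|)\,\kappa(d\pi)<\infty$, and the second integral in* (D) *is finite for $q=2$.*

PROOF. The value of $\kappa(j\notin\pi_1)$ is the same for all $j>r$. Fatou's lemma thus gives $\int(1-|\pi_1|)\,d\kappa\le\lambda_{r+1}$. Hence the invariant sets $\{2^{-k-1}<1-|\pi_1|\le2^{-k}\}$, $k\ge0$, have finite measure, and they exhaust $\kappa$.

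On each of these sets we follow Aldous's proof of Kingman's theorem [1]. Give the blocks independent uniform colors, and apply de Finetti's theorem to the colors of $r+1,r+2,\ldots$. This describes $\pi$ by a *paintbox* $(c_1,\ldots,c_r,\mathfrak m)$. It consists of the colors of the first $r$ labels and a probability measure $\mathfrak m$ from which the other labels draw their colors independently. By (A), $\mathfrak m$ is purely atomic.

Given the paintbox, Doob's inequality for reversed martingales shows that a block of color $c\notin\{c_1,\ldots,c_r\}$ satisfies $\mathbb E\sup_n|\cdot|_n^2\le4\mathfrak m(\{c\})$. Apart from $\pi_1$, there are fewer than $r$ other blocks, and there are none unless $[r]$ is split. The integral is therefore at most $4\lambda_{r+1}+r\lambda_r$. □

Still under (E), let $\mathcal G$ be generated by the times of the atoms and their paintboxes $(c_1(t),\ldots,c_r(t),\mathfrak m_t)$. A *box* is a pair $b=(t,c)$, where $c\ne c_1(t)$ is one of the $c_j(t)$ or an atom of $\mathfrak m_t$. Put $P_b=X(t-)\mathfrak m_t(\{c\})$. Each $C_i$ corresponds to a distinct box $b$, with $P_b=P_i$, and $\sum_bP_b\le1$.

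Fix $n$. Given $\mathcal G$, let each label in $[n]$ draw its own independent color from $\mathfrak m_t$ at every atom $t$. We use these colors in two ways.

- In the *free* system, each label leaves the first time its own color differs from $c_1(t)$.
- In the *true* system, the $r$ smallest labels of the current block use $c_1(t),\ldots,c_r(t)$, and the others use their own colors.

Jointly with $\mathcal G$, the true system has the law described in Section 2.1. In the free system, the labels are i.i.d. given $\mathcal G$. The number $X_n'(t)$ still present at time $t$ is conditionally binomial$(n,X(t))$, and the number $N_b'$ that leave into box $b$ is conditionally binomial$(n,P_b)$.

A label behaves identically in both systems until it becomes one of the $r$ smallest in the current block. Let $S_n(t)$ be the number of labels to which this has happened by time $t$. The $r$ smallest labels change only at atoms that split $[r]$, and these are counted by a Poisson process $Z$ of rate $\lambda_r$. Writing $N_b$ for the box counts in the true system, we obtain

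$$S_n(t)\le r(1+Z_t),\qquad\sup_{s\le t}|X_n(s)-X'_n(s)|\le S_n(t),\qquad\sum_b|N_b-N_b'|\le2S_n(\infty).\tag{2}$$

2.3. *Convergence of the spine.* Under either (D) or (E) we have $\int(1-|\pi_1|)\,d\kappa<\infty$. So $-\log X$ is a driftless subordinator, possibly killed. Its jump times before killing are dense, because $\kappa$ is infinite. Define
$$\bar X(t)=\sup_{n\ge2}\frac{X_n(t)-1}{n-1},\qquad P_i^*=\sup_{n\ge1}\frac{N_i(n)}n,\qquad L^*=\sup_{n\ge2}\frac{A_n(\infty)}{\lambda_n},$$
and $\varrho(q)=\mathbb E\sum_i(P_i^*)^q$. Note that $X_n(t)\le2n\bar X(t)$ whenever $X_n(t)\ge2$.

LEMMA 6. *Assume* (D) *or* (E).

(a) *Almost surely, $X_n(t)/n\to X(t)$ and $X_n(t-)/n\to X(t-)$ for all $t>0$.*

(b) *For each $a>0$, $\mathbb E\bar X(t)^a\le Ce^{-ct}$.*

(c) *Almost surely, $N_i(n)/n\to P_i$ for all $i$, and $\sum_iP_i=1$. Moreover, $\varrho(q)\to0$ as $q\to\infty$.*

(d) *Almost surely, $\sup_t|A_n(t)/\lambda_n-A(t)|\to0$. The variable $L^*$, and hence $L$, has all moments.*

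PROOF. (a) Assume (E). By (2) and the Dvoretzky–Kiefer–Wolfowitz inequality, applied given $\mathcal G$, the fourth moment of $\sup_{s\le t}|X_n(s)-nX(s)|$ is $O(n^2)$ for fixed $t$. The Borel–Cantelli lemma gives the claim.

Now assume (D). We have $X_n(t)/n=\prod_{s\le t}|\pi_1(s)|_{X_n(s-)}$. Almost surely, $\sum_{s\le t}\sup_m(1-|\pi_1(s)|_m)<\infty$ for all $t$. Given $\varepsilon\in(0,1)$, choose a finite set $F$ of atoms outside which this sum is less than $\varepsilon$. The factors outside $F$ then have a product in $[1-\varepsilon,1]$, both for $X_n(t)/n$ and for $X(t)$.

Go through $s\in F$ in increasing order. As long as the earlier frequencies in $F$ are positive, $X_n(s-)\to\infty$, so the factor at $s$ tends to $|\pi_1(s)|$. If one of these frequencies vanishes, then $X_n(t)/n\to0=X(t)$. Thus all limit points of $X_n(t)/n$ lie within $\varepsilon$ of $X(t)$. The same argument applies to $t-$.

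(b) With positive probability, some atom in $(0,1]$ separates 1 from 2. On this event $X_n(1)<n$ for every $n\ge2$, and $X_n(1)/n\to X(1)<1$. Hence $\bar X(1)<1$ on this event. Restarting at integer times gives $\bar X(j)\le R_1\cdots R_j$, where the $R_i\le1$ are independent copies of $\bar X(1)$. Since $\bar X$ is nonincreasing, (b) follows. Note also that $X\le\bar X$.

(c) If $C_i$ comes from the $j$th block at time $t$, then $N_i(n)=X_n(t-)\,|\pi_j(t)|_{X_n(t-)}$. So (a) gives $N_i(n)/n\to P_i$. Every block with $X(t-)|\pi_j(t)|>0$ and $j\ge2$ produces some $C_i$, whence
$$\sum_iP_i=\sum_tX(t-)(1-|\pi_1(t)|)=1-X(\infty)=1.$$
As $N_i(n)=0$ when $X_n(t-)=1$, we also have $P_i^*\le2\bar X(t-)\sup_m|\pi_j(t)|_m$. The compensation formula, part (b), and (D) or Lemma 5 show that $\varrho(q)<\infty$ for some $q$. Finally, $P_i^*<1$, because $N_i(n)<n$ for every $n$ and $P_i\le X(\tau_i-)<1$. Dominated convergence gives $\varrho(q)\to0$.

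(d) For rational $s<t$,
$$\mathcal M((s,t]\times(0,\lambda_{X_n(t)}])\le A_n(t)-A_n(s)\le\mathcal M((s,t]\times(0,\lambda_{X_n(s)}]).$$
By the strong law, (a) and regular variation, all limit points of $(A_n(t)-A_n(s))/\lambda_n$ lie between $(t-s)X(t)^\gamma$ and $(t-s)X(s)^\gamma$. Riemann sums give $A_n(t)/\lambda_n\to A(t)$ for rational $t$.

The variables $Q_j=\sup_{y\ge\lambda_2}\mathcal M((j,j+1]\times(0,y])/y$ are identically distributed and have all moments, by Doob's inequality. Moreover, $Q_j$ is independent of $\bar X(j)$. By (1), for integers $k\ge0$,
$$\sup_{n\ge2}\frac{A_n(\infty)-A_n(k)}{\lambda_n}\le C\sum_{j\ge k}Q_j\bar X(j)^{\gamma/2}.$$
By (b), this series converges a.s. and in every $L^p$. This bounds $L^*$ and extends the convergence to $t=\infty$. The convergence is uniform because the functions are monotone and $A$ is continuous on $[0,\infty]$. □

**3. Gluing spines and almost sure convergence.**

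3.1. *An embedding in $\ell^1$.* Let $\mathbb U$ be the set of finite words in the alphabet $\mathbb N$. Let $\omega=(\omega_u,u\in\mathbb U)$ be independent copies of the data of Section 2.1. A superscript $u$ marks a quantity computed from $\omega_u$. Starting from $N_\varnothing(n)=n$ and $M_\varnothing=M^*_\varnothing=1$, put
$$N_{ui}(n)=N_i^u(N_u(n)),\qquad M_{ui}=M_uP_i^u,\qquad M_{ui}^*=M_u^*P_i^{*u}.$$
These quantities depend only on the data of strict prefixes of the word concerned. We have $N_u(n)\le nM_u^*$. By Lemma 6(c), $N_u(n)/n\to M_u$ a.s., and $\sum_{|u|=g}M_u=1$ for every $g$.

Build $T_n$ by running spine $u$ with $N_u(n)$ labels, and attaching spine $ui$ at the branch point made on spine $u$ at time $\tau_i^u$. By the strong Markov property, the first split has the required law and the subtrees above it are regenerative. The trees are consistent in $n$. So $(T_n)$ is associated with $\kappa$; this is a spine-by-spine form of the construction in [11, Theorem 10]. Our limits are measurable functions of $(T_n)$, so it suffices to work with this realization.

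An *address* $x$ is either an infinite word or a pair $(v,t)\in\mathbb U\times[0,\infty]$, whose word is $v$. Let $\mathbb A$ be the set of addresses. Put $t_u(x)=\tau_i^u$ if $ui$ is a prefix of the word of $x$, put $t_u(x)=t$ if $x=(u,t)$, and put $t_u(x)=0$ otherwise. At most one $t_u(x)$ in each generation is nonzero. Define
$$x_u^n=A^u_{N_u(n)}(t_u(x)),\qquad x_u=M_u^\gamma A^u(t_u(x)),$$
and
$$d_n(x,y)=\sum_u|x_u^n-y_u^n|,\qquad d(x,y)=\sum_u|x_u-y_u|.$$

Embed $T_n$ isometrically in $\ell^1(\mathbb U)$ by laying spine $u$ along the $u$th coordinate direction. The points $x^n=(x^n_u)_u$ are then the root and the branch points of $T_n$. Every point of $T_n$ is within distance 1 of one of them.

Let $\mathcal T=\{(x_u)_u:x\in\mathbb A\}$. It is built in the same way from segments of lengths $\ell_u=M_u^\gamma L^u$.

Let $\mathbb U_k$ be the finite set of words of length less than $k$ with letters at most $k$, so that $\mathbb U_0=\varnothing$. For $z_u\ge0$, put
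$$\langle z\rangle_k=\sum_{g\ge0}\sup\{z_u:|u|=g,\ u\notin\mathbb U_k\}.$$

LEMMA 7. *Let $p\ge1$ and $\varrho(q)<1$. There are finite constants $\epsilon_k\downarrow0$ such that, if $\mathbb Ez_u^p\le K^p\,\mathbb E(M_u^*)^q$ for all $u$, then $\|\langle z\rangle_k\|_p\le K\epsilon_k$. In particular, $\langle z\rangle_0<\infty$ and $\langle z\rangle_k\downarrow0$ a.s.*

PROOF. Bound each supremum by the corresponding $\ell^p$ norm, and take
$$\epsilon_k=\sum_g\Big(\sum_{|u|=g,\,u\notin\mathbb U_k}\mathbb E(M_u^*)^q\Big)^{1/p}.$$
The $g$th term is at most $\varrho(q)^{g/p}$, and it tends to zero as $k\to\infty$. □

3.2. *The proof of Theorem 2.* By Lemma 6(d) and regular variation, for each $u$,
$$\sup_t\big|A^u_{N_u(n)}(t)/\lambda_n-M_u^\gamma A^u(t)\big|\to0\quad\text{a.s.}$$
When $M_u=0$, this uses $A^u_m\le L^{*u}\lambda_m$. By (1), both $x_u^n/\lambda_n$ and $x_u$ are at most $z_u=C(M_u^*)^{\gamma/2}L^{*u}$. Lemma 7 applies to $z$ with $q=p\gamma/2$ and $p$ large. Thus $\mathcal T\subset\ell^1(\mathbb U)$. The coordinates outside $\mathbb U_k$ contribute at most $2\langle z\rangle_k$ to the following sum, so

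$$\sup_{x\in\mathbb A}\sum_u|x_u^n/\lambda_n-x_u|\to0\quad\text{a.s.}\tag{3}$$

To see that $\mathcal T$ is compact, take a sequence of addresses. Along a subsequence, one of two things happens. Either the words converge letter by letter to an infinite word $w$. Or they all start with some $u$, the times $t_u$ converge to some $t\in[0,\infty]$, and no $ui$ is a prefix infinitely often. The coordinates then converge to those of $w$ or of $(u,t)$, respectively. Since $\langle z\rangle_k\to0$, the convergence holds in $\ell^1$.

Hence $\mathcal T$ is a compact $\mathbb R$-tree, namely the closure of the union of its segments. By (3), $\lambda_n^{-1}T_n\to\mathcal T$ in the Hausdorff metric of $\ell^1$.

Let $\mu$ be the law of the point addressed by a random infinite word that starts with $u$ with probability $M_u$. If leaf $j$ ends spine $u$, let $\Sigma_j\in\mathcal T$ be the point with address $(u,\infty)$. By (3), the position of leaf $j$ in $\lambda_n^{-1}T_n$ is close to $\Sigma_j$, uniformly in $j\le n$.

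Fix $g$. For $|u|=g$, exactly $N_u(n)$ of the addresses of $\Sigma_1,\ldots,\Sigma_n$ start with $u$. The points whose addresses start with $u$ form a set of diameter at most $2\langle z\rangle_g$. By Scheffé's lemma, $\sum_{|u|=g}|N_u(n)/n-M_u|\to0$. Letting $g\to\infty$, we see that $n^{-1}\sum_{j\le n}\delta_{\Sigma_j}\to\mu$ weakly. This proves GHP convergence. □

3.3. *The $(\alpha,\theta)$-dislocation measure and the proof of Theorem 1.* The $(\alpha,\theta)$-process is regenerative [12, Proposition 11]. Its dislocation measure is treated in [11]; we derive it here with the normalization that we need.

Let $D\subset\{2,\ldots,n\}$ have $m\ge1$ elements. Multiplying the weights of Definition 2, the probability that the first split is $\{[n]\setminus D,D\}$ equals
$$w\,\frac{\Gamma(m-\alpha)\,\Gamma(n-m-1+\theta)}{\Gamma(1-\alpha)\,\Gamma(n-1+\theta)},$$
where $w=\theta$ if $2\in D$ and $w=\alpha$ otherwise. For $\theta=0$, read $\theta\Gamma(\theta)$ as 1.

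Let $Q_s^i$ be the law of the two-block partition in which label 2 lies in block $i$, and the labels $3,4,\ldots$ lie in block 1 independently with probability $s$. Put
$$\kappa_{\alpha,\theta}=\frac1{\Gamma(1-\alpha)}\int_0^1\Big(\alpha s^\theta(1-s)^{-\alpha-1}Q_s^1+\theta s^{\theta-1}(1-s)^{-\alpha}Q_s^2\Big)ds.$$
For $\theta=0$, the measure $\theta s^{\theta-1}ds$ is replaced by a unit mass at 0. A beta integral shows that $\kappa_{\alpha,\theta}$ gives each first split its probability multiplied by
$$\lambda_n=\frac{\Gamma(n-1+\theta)}{\Gamma(n-1+\theta-\alpha)}=n^\alpha+O(n^{\alpha-1}).$$
So the process is associated with $\kappa_{\alpha,\theta}$. Condition (A) holds with $\gamma=\alpha$, and (E) holds with $r=2$. Theorems 2 and 3 therefore apply.

By (3), the tree $\mathcal R_k$ of [12] is the subtree of $\mathcal T$ spanned by the root and $\Sigma_1,\ldots,\Sigma_k$. The union of these subtrees is dense, so $\mathcal T=\mathcal T^{\alpha,\theta}$. The mass measures agree by [12, Corollary 23]. This proves Theorem 1, given Theorem 3. □

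Theorem 3 also covers the alpha-gamma model [4] with $0<\gamma\le\alpha<1$, and hence Marchal's algorithm. There the probability of a first split depends only on its block sizes and on whether it separates 1 from 2, and $\lambda_n=\Gamma(n-\alpha)/\Gamma(n-\alpha-\gamma)$.

3.4. *A counterexample and the proof of Proposition 4.* We use the following case of [11, Theorem 5]. Suppose that $\kappa$ is binary, satisfies (A), and has $|\pi_1|>0$ a.e. Suppose also that

$$\int(1-|\pi_1|)\,d\kappa<\infty\qquad\text{and}\qquad\int(|\pi_1|_n-|\pi_1|)\,d\kappa\to0.\tag{4}$$

Then $\lambda_n^{-1}T_n$ converges in distribution, in the GHP topology, to a self-similar fragmentation tree.

For $j\ge3$ and $m_j=2^j$, let $\pi^{(j)}$ be the two-block partition whose second block is
$$\{m_j+1,\ldots,2m_j\}\cup\{3m_j,4m_j,5m_j,\ldots\}.$$
Put $\kappa=\kappa_{1/2,1/2}+\sum_{j\ge3}j^{-1}\delta_{\pi^{(j)}}$. The new atoms add $O(\log\log n)$ to $\lambda_n$.

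We have $|\pi_2^{(j)}|=1/m_j$. The difference between $|\pi^{(j)}_2|_n$ and this limit is at most $m_j/n$ in absolute value if $m_j<n$, and at most $1/m_j$ otherwise. Summing against $j^{-1}$ gives $o(1)$. The measure $\kappa_{1/2,1/2}$ satisfies (4), the second integral being $O(1/n)$. So $\kappa$ satisfies (4), and convergence in distribution follows.

Suppose that the convergence were almost sure. In a fragmentation tree, the largest mass of a component above height $h$ tends to 1 as $h\downarrow0$. So there would a.s. be an $\varepsilon>0$ such that, for all large $n$,

$$\text{some component of }T_n\text{ above height }\varepsilon\lambda_n\text{ contains more than }n/2\text{ leaves.}\tag{5}$$

Now $\sup_m|\pi_2^{(j)}|_m=1/2$. By Lemma 5 applied to $\kappa_{1/2,1/2}$, it follows that $\kappa(\sup_m|\pi_2|_m>1/2)<\infty$. Choose a rational $t\in(0,\varepsilon)$ before the first atom in this set. Every part that leaves the spine of $T_n$ by time $t$ then has at most $n/2$ labels. Also, $A_n(t)\le\mathcal M((0,t]\times(0,\lambda_n])<\varepsilon\lambda_n$ for large $n$. So (5) forces $X_n(t)>n/2$ for all large $n$.

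Since $\sum j^{-1}=\infty$, for infinitely many $j$ there is an atom $\pi^{(j)}$ at a time $s_j\le t$. As a function of $n$, the size $X_n(s_j-)$ increases to infinity in steps of at most one. Thus it equals $2m_j$ for some $n\ge2m_j$. For that $n$ we get $X_n(t)\le m_j\le n/2$, a contradiction. □

**4. Fluctuations around the continuum tree.** We now assume the hypotheses of Theorem 3. Put $\phi(s)=\sqrt{2s\log\log(s+16)}$, and fix $\eta_0$ and $\eta$ with
$$\max\{\beta,\gamma-\tfrac12,0\}\le\eta_0<\eta<\gamma/2.$$
This is possible because $\gamma<1$. The exponent $p$ will be any sufficiently large number.

4.1. *Planar Poisson processes.* A *standard* Poisson process has unit intensity on $(0,\infty)^2$. For such a process $\mathcal N$, write
$$\mathcal N(a,s)=\mathcal N((0,a]\times(0,s]),\qquad\bar{\mathcal N}(J,s)=\mathcal N(J\times(0,s])-|J|s,$$
and $\mathcal N^*(a,s)=\sup_{a'\le a,\,s'\le s}|\mathcal N(a',s')-a's'|$.

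LEMMA 8. (a) *Let $L\ge0$ have all moments; it may depend on $\mathcal N$. Then $\|\mathcal N^*(L,s)\|_p\le C\sqrt s$ for $s\ge1$, and $\sup_{s\ge1}\mathcal N^*(L,s)/\phi(s)$ has all moments.*

(b) *Let $\mathcal K_u$, $u\in\mathbb U_k$, be independent standard Poisson processes. For a family $J=(J_u)$ of subintervals of $(0,a]$, put $|J|=\sum_u|J_u|$ and $F_s(J)=\sum_u\bar{\mathcal K}_u(J_u,s)$. Almost surely, simultaneously for all $a$, $b$ and $J$,*
$$\limsup_n\frac{F_{n^\gamma}(J)}{\phi(n^\gamma)}=\sqrt{|J|},\qquad\limsup_n\sup_{|J|\le b}\frac{|F_{n^\gamma}(J)|}{\phi(n^\gamma)}\le\sqrt b.$$

PROOF. Apply Doob's inequality in each variable, followed by Bernstein's bound for Poisson variables. This gives
$$\|\mathcal N^*(a,s)\|_p\le c_0(\sqrt{pas}+p),\qquad p\ge2,$$
with an absolute constant $c_0$. Markov's inequality with $p=y\log j$, where $y\ge2$ and $j\ge3$, yields
$$\mathbb P\Big(\mathcal N^*(a,2^j)>ec_0\big(\sqrt{ya2^j\log j}+y\log j\big)\Big)\le j^{-y}.$$
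Summing over $j$ shows that $\sup_{s\ge1}\mathcal N^*(1,s)/\phi(s)$ has an exponential tail. It also shows, with an absolute constant $c_1$, that

$$\limsup_{s\to\infty}\mathcal N^*(a,s)/\phi(s)\le c_1\sqrt a\quad\text{a.s.}\tag{6}$$

For (a), bound $\mathcal N^*(L,s)$ by the sum, over integers $0\le i\le L$, of the corresponding maxima for the strips $(i,i+1]\times(0,\infty)$. Then apply the Minkowski and Cauchy–Schwarz inequalities.

For (b), first let all endpoints be multiples of $1/m$. Then $s\mapsto F_s(J)$ is a compensated Poisson process of rate $|J|$, and the classical law of the iterated logarithm applies to $\pm F_s(J)$. Restricting $s$ to the values $n^\gamma$ makes no difference: their gaps are at most 1, and increments over unit intervals up to time $s$ are $O(\log s)$.

There are finitely many such families in $(0,a]$. By (6), rounding the endpoints of an arbitrary family changes $F_s(J)/\phi(s)$ by asymptotically at most $2c_1\#\mathbb U_k/\sqrt m$, uniformly in $J$. Let $m\to\infty$. □

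4.2. *Poisson approximation on one spine.* Map each point $(t,Y_t)$ with $X(t-)>0$ to $(A(t),Y_tX(t-)^{-\gamma})$. Add the points in $(L,\infty)\times(0,\infty)$ of an independent standard Poisson process, which we include in the data of the spine. Call the result $\mathcal N$.

The process $\mathcal N$ is standard Poisson. Indeed, the map is predictable, and it carries Lebesgue measure to Lebesgue measure on $(0,L]\times(0,\infty)$. Let $f\ge0$ be bounded with bounded support. The exponential martingale of $\mathcal M$ associated with $f$ is bounded, and gives
$$\mathbb E\exp\Big(-\int_{\{a\le L\}}f\,d\mathcal N+\int_{\{a\le L\}}(1-e^{-f})\,da\,ds\Big)=1.$$
Conditionally on the spine, the added points have Laplace functional $\exp(-\int_{\{a>L\}}(1-e^{-f}))$. Hence $\mathbb Ee^{-\int f\,d\mathcal N}=\exp(-\int(1-e^{-f}))$, as claimed.

By construction, for $y\ge0$,

$$\mathcal N(A(t),y^\gamma)=\#\{s\le t:Y_s\le(yX(s-))^\gamma\}.\tag{7}$$

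Put $G_n=\sup_t|A_n(t)-n^\gamma A(t)|$, so that $G_0=0$, and put $G^*=\sup_{n\ge1}G_n/\phi(n^\gamma)$.

LEMMA 9. *For all integers $n\ge0$ and all $y\ge0$:*

(a) $\sum_i\mathbb E\big|N_i(n)^\gamma-(nP_i)^\gamma\big|^p\le Cn^{\eta p}$;

(b) $\big\|\sup_t|A_n(t)-\mathcal N(A(t),y^\gamma)|\big\|_p\le C(1+n^\eta+|n^\gamma-y^\gamma|)$;

(c) $\|G_n\|_p\le Cn^{\gamma/2}$ *and* $\|G^*\|_p<\infty$.

PROOF. Let $n\ge1$, and use the coupling of Section 2.2. For every $t$,
$$S_n(\infty)\le r(1+Z_t)+n\mathbf 1\{X_n(t)>1\},\qquad\mathbb P(X_n(t)>1)\le n\,\mathbb E\bar X(t).$$
Take for $t$ a large multiple of $\log(n+1)$. Lemma 6(b) then gives $\|S_n(\infty)\|_p\le C\log(n+1)$.

Next, if $N$ is binomial$(n,x)$, then

$$\mathbb E|N^\gamma-(nx)^\gamma|^p\le Cn^{\eta_0p}\min\{1,nx\}.\tag{8}$$

For $nx\ge1$, this follows from $|N^\gamma-(nx)^\gamma|\le|N-nx|(nx)^{\gamma-1}$ and $\|N-nx\|_p\le C\sqrt{nx}$. For $nx<1$, it follows from $\mathbb EN^p\le Cnx$ and $\gamma p\ge1$.

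(a) Apply (8) to each $N_b'$, given $\mathcal G$, and use $\sum_b\min\{1,nP_b\}\le n$. By (2), and since $|j^\gamma-k^\gamma|\le|j-k|$ for integers $j,k\ge0$, the sum in (a) is at most
$$Cn^{1+\eta_0p}+C\log^p(n+1).$$
This is at most $Cn^{\eta p}$ for large $p$.

(b) By (2), (8) and the assumption on $\lambda_n$,
$$\|\lambda_{X_n(t)}-(nX(t))^\gamma\|_p\le Cn^{\eta_0}\log(n+1).$$
The same norm is at most $Cn^\gamma\|\bar X(t)^\gamma\|_p\le Cn^\gamma e^{-ct}$. Use the first bound up to a large multiple of $\log(n+1)$, and the second afterwards. It follows that
$$V_n=\int_0^\infty|\lambda_{X_n(t)}-(nX(t))^\gamma|\,dt\qquad\text{satisfies}\qquad\|V_n\|_p\le Cn^\eta.$$

By (7), the supremum in (b) is at most the number $H$ of points of $\mathcal M$ between the two predictable curves $\lambda_{X_n(s-)}$ and $(yX(s-))^\gamma$. The total compensator $V$ of this count is at most $V_n+|n^\gamma-y^\gamma|L$. This remains true for $n=0$, with $V_0=0$. After localization, the Burkholder–Davis–Gundy inequality gives
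$$\|H\|_p\le\|V\|_p+C\|H\|_p^{1/2}.$$
Hence $\|H\|_p\le C(1+\|V\|_p)$, which proves (b).

(c) Let $H_n$ be the supremum in (b) for $y=n$. Then $G_n\le\mathcal N^*(L,n^\gamma)+H_n$. Lemma 8(a) handles the first term. For the second, $\|H_n\|_p\le Cn^\eta$, and so $\sum_n\mathbb E(H_n/n^{\gamma/2})^p<\infty$ for large $p$. □

4.3. *Poisson approximation on the tree and the law of the iterated logarithm.* Let $\mathcal K_u$ be the image of $\mathcal N^u$ under the area-preserving map $(a,s)\mapsto(M_u^\gamma a,M_u^{-\gamma}s)$. If $M_u=0$, put $\mathcal K_u=\mathcal N^u$. Then $\mathcal K_u$ is standard Poisson and independent of all $\omega_v$ such that $v$ does not start with $u$. In particular, the $\mathcal K_u$ are mutually independent.

For addresses $x,y$, put
$$f_n(x,y)=d_n(x,y)-n^\gamma d(x,y),\qquad J_u(x,y)=(x_u\wedge y_u,\ x_u\vee y_u].$$
Note that $\sum_u|J_u(x,y)|=d(x,y)$. Define
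$$\varepsilon_{k,n}=\sup_{x,y\in\mathbb A}\Big|f_n(x,y)-\sum_{u\in\mathbb U_k}\bar{\mathcal K}_u(J_u(x,y),n^\gamma)\Big|.$$

PROPOSITION 10. *We have $\|\sup|f_n|\|_p\le Cn^{\gamma/2}$, and*
$$\lim_{k\to\infty}\limsup_{n\to\infty}\frac{\varepsilon_{k,n}}{\phi(n^\gamma)}=0\quad\text{a.s.},\qquad\lim_{k\to\infty}\limsup_{n\to\infty}\frac{\|\varepsilon_{k,n}\|_p}{n^{\gamma/2}}=0.$$

PROOF. We first control the subtree sizes. Put $\Delta_u=|N_u(n)^\gamma-(nM_u)^\gamma|$ and $a_g=(\sum_{|u|=g}\mathbb E\Delta_u^p)^{1/p}$. We have
$$\Delta_{ui}\le\big|N_i^u(N_u(n))^\gamma-(N_u(n)P_i^u)^\gamma\big|+(P_i^u)^\gamma\Delta_u.$$
Take $p$ so large that $b=\varrho(\eta p)^{1/p}<1$. Condition on the data of the strict prefixes of $u$. Then Lemma 9(a), the bound $N_u(n)\le nM_u^*$ and Minkowski's inequality give
$$a_{g+1}\le Cn^\eta b^g+ba_g.$$
Since $a_0=0$, it follows that $\sum_ga_g\le Cn^\eta$. As $L^u$ is independent of $\Delta_u$, the variable $\Theta_n=\langle(\Delta_uL^u)_u\rangle_0$ satisfies $\|\Theta_n\|_p\le Cn^\eta$.

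By Lemma 9(b), applied conditionally, the variable
$$H_{u,n}=\sup_t\big|A^u_{N_u(n)}(t)-\mathcal K_u(M_u^\gamma A^u(t),n^\gamma)\big|=\sup_t\big|A^u_{N_u(n)}(t)-\mathcal N^u(A^u(t),(nM_u)^\gamma)\big|$$
also has $L^p$ norm at most $Cn^\eta$. By the Borel–Cantelli lemma, $\Theta_n$ and each $H_{u,n}$ are $o(n^{\gamma/2})$ a.s.

Now put $e_u(t)=A^u_{N_u(n)}(t)-(nM_u)^\gamma A^u(t)$. Then
$$f_n(x,y)=\sum_u\big[e_u(t_u(x)\vee t_u(y))-e_u(t_u(x)\wedge t_u(y))\big].$$
Moreover, $e_u(0)=0$ and $\sup_t|e_u(t)|\le G^u_{N_u(n)}+\Delta_uL^u$. Each address uses at most one spine in each generation, so
$$\varepsilon_{k,n}\le2\sum_{u\in\mathbb U_k}H_{u,n}+2\Theta_n+2\big\langle(G^u_{N_u(n)})_u\big\rangle_k.$$

It remains to bound the last term. Lemma 9(c) gives $\mathbb E(G^u_{N_u(n)})^p\le Cn^{p\gamma/2}\,\mathbb E(M_u^*)^{p\gamma/2}$. By Lemma 7, the last term has $L^p$ norm at most $Cn^{\gamma/2}\epsilon_k$. This proves both moment statements, the first being the case $k=0$.

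Finally, $\phi(s)/\sqrt s$ is increasing, so
$$G^u_{N_u(n)}\le\phi(n^\gamma)\,(M_u^*)^{\gamma/2}G^{*u}.$$
Lemma 7 applies to the family $(M_u^*)^{\gamma/2}G^{*u}$, which does not depend on $n$. This gives the almost sure statement. □

PROOF OF THEOREM 3, PART (b). Let $\delta_n=d_{\rm GH}(n^{-\gamma}T_n,\mathcal T)$. The correspondence given by addresses matches the roots, and yields

$$2n^\gamma\delta_n\le\sup|f_n|+2.\tag{9}$$

Proposition 10 and Lemma 8(b), with $b=\operatorname{diam}\mathcal T$, give
$$\limsup_n\frac{\sup|f_n|}{\phi(n^\gamma)}\le\sqrt{\operatorname{diam}\mathcal T}\quad\text{a.s.}$$

For the lower bound, choose addresses $x,y$ with $d(x,y)=\operatorname{diam}\mathcal T$. Then
$$2n^\gamma\delta_n\ge\operatorname{diam}T_n-n^\gamma\operatorname{diam}\mathcal T\ge f_n(x,y).$$
Lemma 8(b) holds for all families of intervals simultaneously, so it applies to the random family $(J_u(x,y),u\in\mathbb U_k)$. Letting $k\to\infty$ and using Proposition 10, we get
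$$\limsup_nf_n(x,y)/\phi(n^\gamma)=\sqrt{d(x,y)}.$$
Since $\phi(n^\gamma)\sim n^{\gamma/2}\sqrt{2\log\log n}$, the proof is complete. □

4.4. *Rigidity and the limit law.* For part (c) we must show that (9) is asymptotically an equality. This rests on two geometric properties of $\mathcal T$.

LEMMA 11. *Almost surely:*

(a) *the local maxima of the function $d$ are dense in $\mathcal T\times\mathcal T$;*

(b) *the only isometry of $\mathcal T$ onto itself is the identity.*

PROOF. For $u\ne\varnothing$, let $b_u$ be the point at which segment $u$ is attached. If $M_u>0$, then $O_u=\{x\in\mathcal T:x_u>0\}$ is a nonempty open set, consisting of the subtree indexed by $u$ without its root $b_u$.

The segments of positive length have a dense union. Every subinterval of such a segment $v$ contains infinitely many points $b_{vi}$ with $M_{vi}>0$. Also, $\operatorname{diam}O_{vi}\to0$ as $i\to\infty$, because $\langle\ell\rangle_k\to0$. Hence every nonempty open subset of $\mathcal T$ contains some $O_u$ with $M_u>0$.

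(a) If $O_u$ and $O_v$ are disjoint, then on $O_u\times O_v$,
$$d(x,y)=d(x,b_u)+d(b_u,b_v)+d(b_v,y).$$
So $d$ attains its maximum over this open set at a pair of highest points of the two subtrees. Every nonempty open subset of $\mathcal T\times\mathcal T$ contains such a product.

(b) Let $\mathcal D_u$ be the countable set of distances $d(b_v,b_{v'})$, where neither $v$ nor $v'$ strictly extends $u$. It depends only on those $\omega_w$ for which $w$ does not start with $u$, so it is independent of $\mathcal K_u$. Almost surely, therefore, for every $u$, no two distinct points of $\mathcal K_u$ have first coordinates that differ by an element of $\mathcal D_u$.

Suppose that $\psi$ is an isometry other than the identity. Then $\psi(O_u)\cap O_u=\varnothing$ for some $u$ with $M_u>0$. Take two atoms of spine $u$ at times when $X^u>0$. They give two branch points of $\mathcal T$ in the interior of segment $u$. Their distance is the difference between the first coordinates of two points of $\mathcal K_u$.

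Their images under $\psi$ are branch points outside $O_u$. Every such branch point is some $b_v$ where $v$ does not strictly extend $u$. So the distance belongs to $\mathcal D_u$, a contradiction. □

The next lemma is deterministic. For a function $f$ on $\mathbb A^2$, put
$$w(f,h)=\sup\{|f(x,y)-f(x',y')|:d(x,x')\le h,\ d(y,y')\le h\}.$$

LEMMA 12. *Suppose that $\mathcal T$ has the two properties of Lemma 11. For every $h>0$ there is an $\varepsilon>0$ with the following property. If $d'=d+f$ is a pseudometric on $\mathbb A$ and $\sup|f|\le\varepsilon$, then*
$$2d_{\rm GH}\big((\mathbb A,d'),(\mathbb A,d)\big)\ge\sup|f|-2w(f,h).$$

PROOF. Choose finitely many local maxima $(x_j,y_j)$ of $d$ that are $h$-dense, coordinate by coordinate, in $\mathcal T\times\mathcal T$, and fix addresses for them. Choose $h'\le h$ such that each $(x_j,y_j)$ maximizes $d$ over the product of the closed $h'$-balls around $x_j$ and $y_j$.

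There is an $\varepsilon>0$ such that every correspondence of $(\mathbb A,d)$ with itself of distortion at most $3\varepsilon$ relates only points at distance at most $h'$. Otherwise, by compactness, a sequence of counterexamples would have closures converging in $\mathcal T\times\mathcal T$ to the graph of an isometry other than the identity.

The diagonal correspondence between $(\mathbb A,d')$ and $(\mathbb A,d)$ has distortion at most $\varepsilon$. So it suffices to consider correspondences $R$ with distortion $\operatorname{dis}R\le2\varepsilon$. Such an $R$ has distortion at most $3\varepsilon$ when $d$ is used on both sides, so it relates only points within $d$-distance $h'$.

Choose $(x_j,x'),(y_j,y')\in R$. Since $d(x',y')\le d(x_j,y_j)$,
$$\operatorname{dis}R\ge d'(x_j,y_j)-d(x',y')\ge f(x_j,y_j).$$
Next choose $(x'',x_j),(y'',y_j)\in R$. In the same way,
$$\operatorname{dis}R\ge d(x_j,y_j)-d'(x'',y'')\ge-f(x'',y'')\ge-f(x_j,y_j)-w(f,h).$$
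Therefore $\operatorname{dis}R\ge\max_j|f(x_j,y_j)|-w(f,h)\ge\sup|f|-2w(f,h)$. □

PROOF OF THEOREM 3, PART (c). Put $W_{u,n}(a)=n^{-\gamma/2}\bar{\mathcal K}_u((0,a],n^\gamma)$. By the invariance principle for Poisson processes, for each $k$ the family $(W_{u,n},u\in\mathbb U_k)$ converges in distribution, locally uniformly, to independent standard Brownian motions $(B_u)$.

This convergence holds jointly with $\omega$, and the $B_u$ are independent of $\omega$. Indeed, removing the points with second coordinate at most $s_0$ changes $W_{u,n}$ by $o(1)$. So the family is asymptotically independent of every event determined by those points. As $s_0\to\infty$, such events generate $\sigma(\mathcal K_u,u\in\mathbb U_k)$. Conditioning on this $\sigma$-field extends the asymptotic independence to all events determined by $\omega$.

Define
$$B(x,y)=\sum_u\big[B_u(x_u\vee y_u)-B_u(x_u\wedge y_u)\big].$$
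Lemma 7, applied to $z_u=\sup_{a\le\ell_u}|B_u(a)|$, shows that the partial sums over $\mathbb U_k$ converge uniformly, a.s. Thus $B$ is continuous on $\mathcal T\times\mathcal T$. Given $\mathcal T$, it has the covariance stated in the Introduction.

By Proposition 10, $n^{-\gamma/2}f_n$ is uniformly approximated in probability by the same partial sums with $W_{u,n}$ in place of $B_u$. Letting first $n$ and then $k$ tend to infinity, we obtain

$$n^{-\gamma/2}\sup|f_n|\to\max|B|\quad\text{in distribution, jointly with }\omega.\tag{10}$$

The same approximation, together with the continuity of the $B_u$, gives

$$\lim_{h\downarrow0}\limsup_n\mathbb P\big(w(f_n,h)>\varepsilon n^{\gamma/2}\big)=0\qquad\text{for all }\varepsilon>0.\tag{11}$$

By (3), $n^{-\gamma}d_n\to d$ uniformly, a.s. The space $(\mathbb A,n^{-\gamma}d_n)$ is within Gromov–Hausdorff distance $n^{-\gamma}$ of $n^{-\gamma}T_n$. So Lemma 12 and (9) show that, for each $h>0$, a.s. for all large $n$,
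$$\sup|f_n|-2w(f_n,h)-2\le2n^\gamma\delta_n\le\sup|f_n|+2.$$
With (10) and (11), this proves the convergence in distribution. By (9) and Proposition 10, $n^{\gamma/2}\delta_n$ is bounded in every $L^p$, so all moments converge.

Both lower bounds in this section were proved for the unrooted distance, while (9) holds for the rooted one. The conclusions therefore hold for both. □
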